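\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pres}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\gp}[1]{\langle #1 \rangle}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{convention}{Notational convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{excursion}{Excursion}

\begin{document}

\title{The classification of finite digraph groups\\ over digraphs of girth at least four}
\author{Claude}
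\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A digraph group has a generator for each vertex of a finite digraph and a relator $R(x,y)$ for each arc, where $R(a,b)$ is a fixed word. For every digraph whose underlying undirected graph has girth at least~4, and for every word, we give necessary and sufficient conditions for the group to be finite. We prove that it is then cyclic and give its order. Earlier results required the digraph to be strongly connected or restricted the number of arcs, and left cases undecided even for balanced presentations. We also answer a question of Cuno and Williams on one-relator groups, determine which of the groups contain a non-abelian free subgroup, and show that a finite digraph group with as many relators as generators has rank at most~3, whatever the girth.

\medskip\noindent\textbf{MSC2020 classes:} 20F05 (primary), 20E06, 05C20 (secondary)
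\end{abstract}

\section{Introduction}

Let $\Lambda$ be a finite digraph without loops or multiple arcs, with vertex set $V(\Lambda)$ and arc set $A(\Lambda)$, and let $R(a,b)$ be a cyclically reduced word in which both $a$ and $b$ occur. Following Cuno and Williams~\cite{CunoWilliams}, we call
\[ G_\Lambda(R)=\pres{x_v\ (v\in V(\Lambda))}{R(x_u,x_v)\ ((u,v)\in A(\Lambda))} \]
a \emph{digraph group}. Right-angled Artin groups and Higman's group are examples. We are interested in deciding when $G_\Lambda(R)$ is finite and in its \emph{rank}, the least size of a generating set, when it is.

By the \emph{girth} of $\Lambda$ we mean that of its underlying undirected graph. Two opposite arcs count as a cycle of length~2, and a forest has infinite girth. If triangles are allowed, finite digraph groups can have arbitrarily large rank~\cite{CihanWilliamsRank}. For girth at least~4 the known results point in the opposite direction. To describe them we fix some notation.

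\begin{convention}
As in~\cite{CunoWilliams}, the exponent sums of $a$ and $b$ in $R(a,b)$ are written $\alpha$ and $-\beta$, their greatest common divisor is $(\alpha,\beta)$, and $K=\pres{a,b}{R(a,b)}$. We say that $R$ is \emph{exceptional} if $\alpha\neq0$, $\beta\neq0$, and $a^\alpha=b^\beta$ in $K$.
\end{convention}

Pride~\cite[Theorem~3]{Pride} determined when the group of a directed $n$-cycle ($n\geq4$) is finite and showed that it is then cyclic of order $|\alpha^n-\beta^n|$. Cuno and Williams went on to \emph{balanced} digraphs, those with as many arcs as vertices. Their main theorem has the following consequence.

\begin{theorem}[{\cite{CunoWilliams}}]\label{thm:CW}
Let $\Lambda$ be a non-empty balanced digraph of girth at least~$4$. If $G_\Lambda(R)$ is finite, then $R$ is exceptional, $(\alpha,\beta)=1$, and $G_\Lambda(R)$ has rank $1$ or $2$.
\end{theorem}

Their theorem also lists the digraphs that can occur. In most cases it identifies the group as cyclic, but in three of them, Cases~(1d)--(1f), it leaves both finiteness and rank undecided. Cihan~\cite{CihanThesis} subsequently studied further families, including digraphs with one more arc than vertices. Cihan and Williams~\cite{CihanWilliamsStrong} then classified the finite groups that arise from strongly connected digraphs of girth at least~4. These are cyclic, and their order is expressed in terms of the period of the digraph.

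Here we complete the classification for girth at least~4, with no hypothesis on the number of arcs or on strong connectivity. We need three invariants of a weakly connected digraph $\Lambda$ with at least two vertices. A \emph{walk} may traverse arcs in either direction, and its \emph{net length} is the number of forward steps minus the number of backward steps. The net lengths of the closed walks at a vertex form a subgroup $d\Z$ of $\Z$, with $d\geq0$, that does not depend on the vertex. For a strongly connected digraph, $d$ is the period.

A \emph{source} is a vertex of indegree zero and a \emph{sink} is a vertex of outdegree zero. If $\Lambda$ has exactly one source $\sigma$, let $D(v)$ be the length of a shortest directed path from $\sigma$ to $v$, with $D(v)=\infty$ if there is none, and put
\[ s=\min\{\,D(v) : (u,v)\in A(\Lambda),\ D(u)\geq D(v)\,\}. \]
Otherwise put $s=0$. Define $t$ in the same way for the digraph with all arcs reversed. We only use $s$ and $t$ when $d\neq0$, and then they are finite (Lemma~\ref{lem:walks}). Finally, let
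\[ S=\begin{cases}\{\text{sources of }\Lambda\}&\text{if }|\alpha|\geq2,\\ \varnothing&\text{otherwise,}\end{cases}
\qquad
T=\begin{cases}\{\text{sinks of }\Lambda\}&\text{if }|\beta|\geq2,\\ \varnothing&\text{otherwise.}\end{cases} \]

\begin{maintheorem}\label{thm:A}
Let $\Lambda$ be a weakly connected digraph with at least two vertices and girth at least~$4$. Then $G_\Lambda(R)$ is finite if and only if all of the following hold:
\begin{itemize}
\item[\textup{(C1)}] $R$ is exceptional and $(\alpha,\beta)=1$;
\item[\textup{(C2)}] $|S|\leq1$ and $|T|\leq1$;
\item[\textup{(C3)}] if $S$ and $T$ are both non-empty, then $S\times T\subseteq A(\Lambda)$ and $K\cong\Z$;
\item[\textup{(C4)}] $\alpha^d\neq\beta^d$ \textup{(}in particular, $d\neq 0$\textup{)}.
\end{itemize}
In this case $G_\Lambda(R)$ is cyclic of order
\[ |\alpha^s\beta^t(\alpha^d-\beta^d)|. \]
If $R$ is exceptional, then the same conclusions hold with no hypothesis on the girth.
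\end{maintheorem}

\begin{remark}\label{rem:components}
The group of an arbitrary digraph is the free product of the groups of its weakly connected components, an isolated vertex contributing $\Z$. It is finite exactly when all factors are finite and at most one is non-trivial, so Theorem~\ref{thm:A} settles the disconnected case as well. The conditions can be checked algorithmically: $K$ has solvable word problem and, given (C1), $K\cong\Z$ if and only if $ab=ba$ in $K$. Equivalently, $R$ is part of a basis of the free group on $a$ and $b$ \cite[Proposition~II.5.10]{LyndonSchupp}.
\end{remark}

\begin{remark}\label{rem:compare}
A strongly connected digraph has no sources or sinks, so (C2) and (C3) are vacuous, $s=t=0$, and we are in the situation of~\cite{CihanWilliamsStrong}. For the digraphs in Cases (1a)--(1f) of~\cite{CunoWilliams}, with the parameters $n$ and $m$ used there, the triple $(d,s,t)$ is
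\[ (n,0,0),\quad(n,0,m),\quad(n,m,0),\quad(n-2,1,1),\quad(n,1,m),\quad(n,m,1), \]
respectively. The last three digraphs have a single source and a single sink, joined by an arc.
\end{remark}

\begin{maincorollary}\label{cor:B}
If $\Lambda$ has girth at least~$4$, then $G_\Lambda(R)$ is either finite cyclic or infinite. In particular, rank~$2$ never occurs in Theorem~\ref{thm:CW}. In Cases \textup{(1d)--(1f)} of~\cite{CunoWilliams} the group is finite if and only if $K\cong\Z$.
\end{maincorollary}

Cuno and Williams observed that, for balanced digraphs, this dichotomy would follow from a negative answer to their Question~1.3, which asks whether $K$ can be non-abelian in Cases (1d)--(1f). We show in Excursion~\ref{exc:question} that the answer is in fact positive. The dichotomy holds nevertheless, because in those cases a non-abelian $K$ always yields an infinite group.

Our methods also describe the infinite groups. A group is \emph{large} if some subgroup of finite index maps onto a non-abelian free group.

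\begin{maintheorem}\label{thm:C}
Let $\Lambda$ be a weakly connected digraph with at least three vertices, of any girth.
\begin{itemize}
\item[\textup{(a)}] If \textup{(C1)--(C3)} hold, then $G_\Lambda(R)$ is cyclic.
\item[\textup{(b)}] Suppose that \textup{(C1)} and \textup{(C3)} hold, together with one of the following:
\begin{itemize}
\item[\textup{(i)}] $|\alpha|=2$, $|S|=2$, $|T|\leq1$, and each source has an out-neighbour of indegree at least~$2$;
\item[\textup{(ii)}] $|\beta|=2$, $|T|=2$, $|S|\leq1$, and each sink has an in-neighbour of outdegree at least~$2$.
\end{itemize}
Then $G_\Lambda(R)$ has a cyclic central subgroup with quotient $\Z_2*\Z_2$.
\item[\textup{(c)}] If neither \textup{(a)} nor \textup{(b)} applies and $R$ is exceptional, then $G_\Lambda(R)$ is large.
\end{itemize}
Consequently, if $\Lambda$ has girth at least~$4$, then $G_\Lambda(R)$ is solvable when \textup{(a)} or \textup{(b)} applies and contains a non-abelian free subgroup otherwise.
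\end{maintheorem}

For non-exceptional words the free subgroups come from known results on non-spherical Pride groups~\cite{Corson,KoptevaWilliams}. What is new in Theorem~\ref{thm:C} is the exceptional case, to which those results do not apply.

Lastly, we return to balanced digraphs and drop all hypotheses on the girth and the word.

\begin{maintheorem}\label{thm:D}
Let $\Lambda$ be a balanced digraph such that $G_\Lambda(R)$ is finite. Then $\rank(G_\Lambda(R))\leq3$. If equality holds and $\Lambda$ has girth at least~$3$, then $\Lambda$ is weakly connected, its unique cycle $C$ is a triangle, and $G_\Lambda(R)\cong G_C(R)$. If moreover $\Lambda\neq C$, then $C$ is not a directed cycle and $|\alpha|=1$ or $|\beta|=1$.
\end{maintheorem}

The bound is attained by Mennicke's groups~\cite{Mennicke}, which come from the directed triangle. In \cite[Excursion~2]{CunoWilliams} it is asked whether the rank is at most~2 when $\Lambda$ is balanced of girth~3 but is not a triangle. Theorem~\ref{thm:D} shows that it is, except possibly in the situation of its last sentence, which we have not been able to decide. A negative answer to the following question would dispose of it.

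\begin{question}
Can $\pres{x,y,z}{R(x,y),R(y,z),R(x,z)}$ be finite of rank~$3$ when $|\alpha|=1$ or $|\beta|=1$?
\end{question}

\section{Property $W_1$ and exceptional words}\label{sec:W1}

The group $K$ has Pride's \emph{Property $W_1$} if $a^k=b^\ell$ holds in $K$ only for $k=\ell=0$. By the Freiheitssatz, $a$ and $b$ have infinite order in $K$. We use two known results.

\begin{prop}[{\cite[page~248]{Pride}, see also \cite[Section~2]{CunoWilliams}}]\label{prop:pride}
The group $K$ fails to have Property~$W_1$ if and only if $R$ is exceptional.
\end{prop}

If $K$ has Property $W_1$ and $\Lambda$ has girth at least~4, then $G_\Lambda(R)$ is a non-spherical Pride group in the sense of~\cite{KoptevaWilliams}: all Gersten--Stallings angles are at most $\pi/2$ and there are no triangles. Corson's embedding theorem for such groups specializes as follows.

\begin{theorem}[{\cite{Corson}}]\label{thm:corson}
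Suppose that $K$ has Property~$W_1$ and that $\Lambda$ has girth at least~$4$. Then for each induced subdigraph $\Gamma$ of $\Lambda$ the natural map $G_\Gamma(R)\to G_\Lambda(R)$ is injective.
\end{theorem}

Taking for $\Gamma$ one vertex, or two non-adjacent vertices, gives the next statement. Its first part goes back to \cite[Theorem~4]{Pride}.

\begin{corollary}\label{cor:W1}
Suppose that $R$ is not exceptional and that $\Lambda$ is non-empty of girth at least~$4$. Then $G_\Lambda(R)$ is infinite. If $\Lambda$ has at least three vertices, then $G_\Lambda(R)$ contains a non-abelian free subgroup.
\end{corollary}

We now prove two lemmas on exceptional words. In~\cite{CunoWilliams} the condition $(\alpha,\beta)=1$ is derived from a pair of non-adjacent vertices. The first lemma makes such a pair unnecessary.

\begin{lemma}\label{lem:gcd}
Let $R$ be exceptional and let $p$ be a prime dividing $\alpha$ and $\beta$. Then $R=1$ in $E=\pres{a,b}{a^p,b^p}$. Hence, for every digraph $\Lambda$, the group $G_\Lambda(R)$ maps onto the free product of $|V(\Lambda)|$ copies of $\Z_p$.
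\end{lemma}

\begin{proof}
Let $F$ be the free group on $a$ and $b$, and let $N$ be the normal closure of $R$ in $F$. The group $N/[N,F]$ is generated by the image of $R$. As $a^\alpha b^{-\beta}\in N$, we have $a^\alpha b^{-\beta}\equiv R^m$ modulo $[N,F]$ for some $m\in\Z$. Comparing exponent sums in $a$ gives $m=1$, because $\alpha\neq0$. Since $a^\alpha b^{-\beta}=1$ in $E$, the image $\bar N$ of $N$ in $E$ satisfies $\bar N=[\bar N,E]$, and so lies in every term of the lower central series of $E$. A free product of finite $p$-groups is residually a finite $p$-group~\cite{Gruenberg}, so $\bar N=1$. Thus every relator of $G_\Lambda(R)$ is a consequence of the relators $x_v^p$ ($v\in V(\Lambda)$).
\end{proof}

The second lemma is the one that resolves Cases (1d)--(1f) of~\cite{CunoWilliams}. It rests on a theorem of Baumslag and Taylor~\cite{BaumslagTaylor}: \emph{a non-cyclic one-relator group with non-trivial centre has a finitely generated free normal subgroup with infinite cyclic quotient.}

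\begin{lemma}\label{lem:Q}
Suppose that \textup{(C1)} holds and that $K\not\cong\Z$. Then $Q=\pres{a,b}{R(a,b),a^\alpha,b^\beta}$ has a non-abelian free subgroup of finite index.
\end{lemma}

\begin{proof}
The element $z=a^\alpha=b^\beta$ of $K$ is central and has infinite order, and $Q=K/\gp{z}$. Since $(\alpha,\beta)=1$, we have $K^{\mathrm{ab}}\cong\Z$, so up to sign the only epimorphism $\varphi\colon K\to\Z$ is given by $\varphi(a)=\beta$, $\varphi(b)=\alpha$. By the theorem just quoted, $\ker\varphi$ is free. It is non-trivial because $K\not\cong\Z$. If it had rank~1, then $K$ would be $\Z^2$ or the Klein bottle group, neither of which has abelianization $\Z$. So $\ker\varphi$ is non-abelian. As $\varphi(z)=\alpha\beta\neq0$, the group $\ker\varphi$ meets $\gp{z}$ trivially and embeds in $Q$ with index $|\alpha\beta|$.
\end{proof}

\begin{excursion}\label{exc:question}
Write $R=a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_r}b^{\beta_r}$ with non-zero exponents, and let $\delta_a$ and $\delta_b$ be the greatest common divisors of the $\alpha_i$ and of the $\beta_i$. Question~1.3 of~\cite{CunoWilliams} asks whether there is an exceptional word with $|\alpha|\geq 2$, $|\beta|\geq2$, $(\alpha,\beta)=1$, and $\delta_a=\delta_b=1$ for which $K$ is non-abelian. We obtain one by generating the trefoil group by powers of its standard generators. Generating pairs of this kind are classical, see~\cite{DunwoodyPietrowski}.

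\begin{prop}
The word
\[ R(a,b)=(a^3b^{-1}a^2b^{-1}a^2b^{-1})^2(a^2b^{-1})^3 \]
is exceptional with $\alpha=20$, $\beta=9$, $\delta_a=\delta_b=1$, and $K\cong\pres{x,y}{x^2=y^3}$ is non-abelian.
\end{prop}

\begin{proof}
The four numbers can be read off from the word. In the free group on $x$ and $y$, the elements $a=xy^3$ and $b=ya^2$ form a basis, with $y^{-1}=a^2b^{-1}$ and $x=a(a^2b^{-1})^3$. Hence $R(a,b)=x^2y^{-3}$, so $K$ is as stated and maps onto $\Z_2*\Z_3$. In $K$ we have $a=x^3$ and $b=yx^6=y^{10}$, and therefore $a^{20}=x^{60}=y^{90}=b^9$.
\end{proof}
\end{excursion}

\section{Proving Theorem~\ref{thm:A}}

\subsection{Strategy}

Throughout this section $\Lambda$ is weakly connected with at least two vertices, $R$ is exceptional, and $G=G_\Lambda(R)$. The girth is arbitrary. (In Section~\ref{sec:proofA} we return to the hypotheses of the statements being proved.) In Section~\ref{sec:infinite} we find an infinite quotient of $G$ whenever one of (C2)--(C4) fails. In Section~\ref{sec:cyclic} we show that $G$ is otherwise cyclic and compute its order.

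The proofs in~\cite{CunoWilliams} eliminate generators by Tietze transformations adapted to each digraph. Instead, we fix a subgroup and follow, one prime at a time, the least power of each generator that lies in it. This leads to a maximum principle, Lemma~\ref{lem:max}, that treats all digraphs at once.

We borrow the \emph{reflection principle} from \cite[Remark~3.2]{CunoWilliams}. Reversing all arcs and replacing $R(a,b)$ by $R(b^{-1},a^{-1})$ does not change $G$ or $K$ up to isomorphism. It preserves $d$ and exceptionality, and it swaps $\alpha$ with $\beta$, $S$ with $T$, and $s$ with $t$.

We shall also use that a function $f$ from $V(\Lambda)$ to an additive abelian group induces a homomorphism $x_v\mapsto f(v)$ on $G$ if and only if
\begin{equation}\label{eq:ab}
\alpha f(u)=\beta f(v)\quad\text{for all }(u,v)\in A(\Lambda).
\end{equation}

\begin{lemma}\label{lem:walks}
\begin{itemize}
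\item[\textup{(a)}] There is a function $\lambda\colon V(\Lambda)\to\Z/d\Z$ with $\lambda(v)=\lambda(u)+1$ for every arc $(u,v)$.
\item[\textup{(b)}] For each vertex $v$ there is $j\geq0$ such that $x_v^{(\alpha\beta)^j(\alpha^d-\beta^d)}=1$ in $G$.
\item[\textup{(c)}] If $d\neq0$, then $s$ and $t$ are finite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\lambda(v)$ be the net length of any walk from a fixed base vertex to $v$. This is well defined modulo $d$.

(b) Each arc $(u,w)$ gives $x_u^\alpha=x_w^\beta$. By induction, a walk from $v$ to $w$ with $i$ forward and $j$ backward steps gives $x_v^{\alpha^i\beta^j}=x_w^{\beta^i\alpha^j}$. Apply this to a closed walk at $v$ with $i=j+d$.

(c) By reflection it suffices to consider $s$, and we may assume that there is exactly one source. Suppose that every arc $(u,v)$ with $D(v)<\infty$ has $D(u)<D(v)$. Since $D(v)\leq D(u)+1$ for every arc, $D$ is then finite at one end of an arc if and only if it is finite at the other. By weak connectivity $D$ is finite everywhere, and $D(v)=D(u)+1$ for every arc. Every closed walk therefore has net length zero, contrary to $d\neq0$.
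\end{proof}

\subsection{Cases where the group is infinite}\label{sec:infinite}

Killing all but two generators is a device from \cite[Lemma~3.3]{CunoWilliams}. We combine it with Lemma~\ref{lem:Q}.

\begin{lemma}\label{lem:kill}
Suppose that \textup{(C1)} holds.
\begin{itemize}
\item[\textup{(a)}] Sending $x_v$ to the identity for all $v\notin S$ defines an epimorphism from $G$ onto the free product of the groups $\pres{x_\sigma}{x_\sigma^\alpha}$, $\sigma\in S$. The same holds with $T$ and $\beta$ in place of $S$ and $\alpha$. In particular, if \textup{(C2)} fails, then $G$ is infinite.
\item[\textup{(b)}] If \textup{(C3)} fails, then $G$ is large.
\item[\textup{(c)}] If \textup{(C4)} fails, then $G$ is infinite.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $S$ and $T$ are disjoint, since $\Lambda$ has no isolated vertex. Let $U\subseteq S\cup T$ and adjoin the relators $x_v$ ($v\notin U$), $x_\sigma^\alpha$ ($\sigma\in U\cap S$), and $x_\tau^\beta$ ($\tau\in U\cap T$). The relator of an arc with at most one end in $U$ becomes $1$, $x_\sigma^\alpha$, or $x_\tau^{-\beta}$, and is redundant. Only the arcs with both ends in $U$ still contribute.

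Taking $U=S$ or $U=T$ proves (a). For (b), take $U=\{\sigma,\tau\}$ with $\sigma\in S$ and $\tau\in T$. If some such pair is not an arc, the quotient is $\Z_{|\alpha|}*\Z_{|\beta|}$, which is large because $|\alpha|$ and $|\beta|$ are coprime and at least~2. Otherwise $K\not\cong\Z$, and the quotient is the large group $Q$ of Lemma~\ref{lem:Q}.

For (c), suppose that $(\alpha/\beta)^d=1$. Then $f(v)=(\alpha/\beta)^{\lambda(v)}$ is a well-defined non-zero rational number and satisfies~\eqref{eq:ab}. So $G$ has a non-trivial image in $\Q$.
\end{proof}

\subsection{Cases where the group is cyclic}\label{sec:cyclic}

Let $H$ be a subgroup of $G$, not necessarily normal. For each vertex $v$, define $n_v\geq0$ by
\[ \{\,m\in\Z : x_v^m\in H\,\}=n_v\Z. \]
If $n_v\neq0$ and $p$ is a prime, let $e_p(v)$ be the exponent of $p$ in $n_v$.

\begin{lemma}\label{lem:max}
Suppose that \textup{(C1)} holds and that $n_w\neq0$ for some vertex $w$. Then $n_v\neq0$ for all $v$, and the following hold for every prime $p$.
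\begin{itemize}
\item[\textup{(a)}] If $p\nmid\alpha\beta$, then $e_p$ is constant.
\item[\textup{(b)}] If $p$ has exponent $k\geq1$ in $\alpha$, then
\begin{equation}\label{eq:drop}
e_p(v)=\max\{e_p(u)-k,\,0\}\quad\text{for all }(u,v)\in A(\Lambda).
\end{equation}
If the maximum of $e_p$ is positive, then it is attained only at vertices of $S$.
\item[\textup{(c)}] If $p\mid\beta$ and the maximum of $e_p$ is positive, then it is attained only at vertices of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(u,v)$ be an arc and put $g=x_u^\alpha=x_v^\beta$. Computing the non-negative generator of $\{m\in\Z: g^m\in H\}$ in two ways gives
\[ \frac{n_u}{(n_u,\alpha)}=\frac{n_v}{(n_v,\beta)}. \]
Together with weak connectivity, this shows that no $n_v$ is zero and proves (a). If $p\mid\alpha$, then $p\nmid\beta$, and comparing exponents of $p$ gives~\eqref{eq:drop}. In particular, if $e_p(v)>0$, then $e_p(u)>e_p(v)$ for every in-neighbour $u$ of $v$. A positive maximum can thus be attained only at a source, and the sources lie in $S$ because $|\alpha|\geq p$. This proves (b), and (c) follows by reflection.
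\end{proof}

\begin{lemma}\label{lem:gen}
Suppose that \textup{(C1)} holds and let $W$ be a non-empty set of vertices containing $S\cup T$. Then $G$ is generated by $\{x_w: w\in W\}$. In particular, if \textup{(C1)--(C3)} hold, then $G$ is cyclic.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:max} to $H=\gp{x_w\ (w\in W)}$. Each function $e_p$ vanishes on $W$, and hence everywhere. So $n_v=1$ for all $v$, that is, $H=G$.

Now assume (C1)--(C3). If $|S\cup T|\leq1$, we may take $W$ to be a single vertex. Otherwise $S=\{\sigma\}$, $T=\{\tau\}$, and $(\sigma,\tau)$ is an arc, so $G=\gp{x_\sigma,x_\tau}$ is a quotient of $K\cong\Z$.
\end{proof}

\begin{lemma}\label{lem:order}
If \textup{(C1)--(C4)} hold, then $G$ has order $|\alpha^s\beta^t(\alpha^d-\beta^d)|$.
\end{lemma}

\begin{proof}
Put $\gamma=|\alpha^d-\beta^d|$. By (C4) we have $d\geq1$ and $\gamma\geq1$, and $\alpha$, $\beta$, $\gamma$ are pairwise coprime. The group $G$ is cyclic by Lemma~\ref{lem:gen}, and each $x_v$ has finite order by Lemma~\ref{lem:walks}\,(b). Take $H=1$ in Lemma~\ref{lem:max}, so that $n_v$ is the order of $x_v$. Then $G$ is finite and $|G|$ is the least common multiple of the $n_v$, so the exponent of a prime $p$ in $|G|$ is the maximum of $e_p$.

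\medskip\noindent\emph{Primes not dividing $\alpha\beta$.}
By Lemma~\ref{lem:walks}\,(b), $e_p$ is at most the exponent of $p$ in $\gamma$. Conversely, $\rho=\alpha\beta^{-1}$ is a unit of the ring $\Z/\gamma\Z$ with $\rho^d=1$. The function $f(v)=\rho^{\lambda(v)}$ satisfies~\eqref{eq:ab} and takes unit values, so $G$ maps onto $\Z_\gamma$. Hence $p$ has the same exponent in $|G|$ as in~$\gamma$.

\medskip\noindent\emph{Primes dividing $\alpha$.}
Let $p$ have exponent $k\geq1$ in $\alpha$. We must show that the maximum of $e_p$ is $ks$. If $\Lambda$ has no source, then $s=0$, and $e_p$ vanishes by Lemma~\ref{lem:max}\,(b). By (C2) we may therefore assume that there is exactly one source $\sigma$. We claim that
\begin{equation}\label{eq:profile}
e_p(v)=\max\{e_p(\sigma)-kD(v),\,0\}\quad\text{for all }v\in V(\Lambda).
\end{equation}
If $D(v)<\infty$, this follows by applying~\eqref{eq:drop} along a shortest directed path from $\sigma$. If there are vertices with $D(v)=\infty$, choose one with $e_p(v)$ as large as possible. It is not the source, so it has an in-neighbour $u$, and $D(u)=\infty$. Thus $e_p(u)\leq e_p(v)$, which by~\eqref{eq:drop} forces $e_p(v)=0$. This proves~\eqref{eq:profile}.

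By Lemma~\ref{lem:walks}\,(c) there is an arc $(u,v)$ with $D(u)\geq D(v)=s$, where $s$ is finite. Then $e_p(u)\leq e_p(v)$ by~\eqref{eq:profile}, and so $e_p(v)=0$ by~\eqref{eq:drop}. Using~\eqref{eq:profile} again, we find that the maximum $e_p(\sigma)$ of $e_p$ is at most $ks$.

For the opposite inequality we work in the ring $\Z/\alpha^s\Z$, in which $\beta$ is a unit and $\rho=\alpha\beta^{-1}$ satisfies $\rho^s=0$. Put $f(v)=\rho^{D(v)}$, where $\rho^0=1$ and $\rho^\infty=0$. Let $(u,v)$ be any arc. If $D(u)<D(v)$, then $D(v)=D(u)+1$ and $f(v)=\rho f(u)$. Otherwise $D(u)\geq D(v)\geq s$ and $f(u)=f(v)=0$. So~\eqref{eq:ab} holds. Since $f(\sigma)=1$, the group $G$ maps onto $\Z_{|\alpha|^s}$, and $p^{ks}$ divides $|G|$.

\medskip\noindent\emph{Primes dividing $\beta$.}
By reflection, such a prime has the same exponent in $|G|$ as in $\beta^t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

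Let $\Lambda$ be weakly connected with at least two vertices, and suppose that $\Lambda$ has girth at least~4 or that $R$ is exceptional. If $G_\Lambda(R)$ is finite, then $R$ is exceptional in either case, by Corollary~\ref{cor:W1}. Lemma~\ref{lem:gcd} gives $(\alpha,\beta)=1$, so (C1) holds, and Lemma~\ref{lem:kill} gives (C2)--(C4). Conversely, if (C1)--(C4) hold, then $G_\Lambda(R)$ is cyclic of the stated order by Lemmas~\ref{lem:gen} and~\ref{lem:order}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The dichotomy follows from Theorem~\ref{thm:A} and Remark~\ref{rem:components}. In Cases (1d)--(1f) of~\cite{CunoWilliams}, condition (C1) holds and $|\alpha|,|\beta|\geq2$, so $|\alpha|\neq|\beta|$. By Remark~\ref{rem:compare}, conditions (C2) and (C4) hold and (C3) reduces to $K\cong\Z$.
\end{proof}

\section{Proving Theorems~\ref{thm:C} and~\ref{thm:D}}

\subsection{Proof of Theorem~\ref{thm:C}}

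Write $G=G_\Lambda(R)$. Part (a) is contained in Lemma~\ref{lem:gen}.

For (b) we may assume (i), by reflection. Let $S=\{\sigma_1,\sigma_2\}$ and $y_i=x_{\sigma_i}$. Lemma~\ref{lem:kill}\,(a) provides an epimorphism
\[ \pi\colon G\to\pres{y_1,y_2}{y_1^2,y_2^2} \]
that kills all other generators. It suffices to find a cyclic central subgroup $Z\leq\ker\pi$ that contains $y_1^2$ and $y_2^2$ and satisfies $G=\gp{y_1,y_2,Z}$, for then $\pi$ induces an isomorphism $G/Z\to\Z_2*\Z_2$.

Suppose first that $T=\{\tau\}$. By Lemma~\ref{lem:gen}, $G=\gp{y_1,y_2,x_\tau}$. By (C3), $x_\tau$ commutes with each $y_i$, and $y_i^\alpha=x_\tau^\beta$. So $Z=\gp{x_\tau}$ is as required.

Suppose next that $T=\varnothing$, so that $G=\gp{y_1,y_2}$. Apply Lemma~\ref{lem:max} to $H=\gp{y_2}$. Parts (a) and (c) of that lemma show that $e_p$ vanishes for every odd prime $p$. Assume that $e_2(\sigma_1)\geq2$. Since $e_2(\sigma_2)=0$, the maximum of $e_2$ is attained at $\sigma_1$ and nowhere else. By hypothesis there are arcs $(\sigma_1,v)$ and $(u,v)$ with $u\neq\sigma_1$. Now~\eqref{eq:drop} gives first $e_2(v)=e_2(\sigma_1)-1>0$ and then $e_2(u)=e_2(\sigma_1)$, a contradiction. Hence $n_{\sigma_1}$ divides~2, that is, $y_1^2\in\gp{y_2}$. By symmetry $y_2^2\in\gp{y_1}$. The subgroup $Z=\gp{y_1^2,y_2^2}$ therefore lies in $\gp{y_1}\cap\gp{y_2}$, so it is cyclic and central. This proves (b).

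For (c), suppose that $R$ is exceptional and that $G$ is not large. We show that (a) or (b) applies. Recall that a free product of two or more non-trivial finite cyclic groups is large unless it is $\Z_2*\Z_2$. As $\Lambda$ has at least three vertices, Lemma~\ref{lem:gcd} gives (C1), and then Lemma~\ref{lem:kill}\,(b) gives (C3). If (C2) holds, then (a) applies. Otherwise we may assume, by reflection, that $|S|\geq2$. Lemma~\ref{lem:kill}\,(a) shows that $|S|=2$ and $|\alpha|=2$. Then $\beta$ is odd, so the same lemma shows that $|T|\leq1$.

Let $S=\{\sigma_1,\sigma_2\}$ and assume that every out-neighbour of $\sigma_1$ has indegree~1. Map the generators of $G$ to $\pres{g,h}{g^4,h^2}$ by
\[ x_{\sigma_1}\mapsto g,\qquad x_{\sigma_2}\mapsto h,\qquad x_v\mapsto g^2\ \text{ if }(\sigma_1,v)\in A(\Lambda),\qquad x_v\mapsto1\ \text{ otherwise.} \]
The relator of an arc $(\sigma_1,v)$ is sent to $g^{\alpha-2\beta}$, which is trivial because $\alpha=\pm2$ and $\beta$ is odd. For any other arc $(u,v)$, the vertex $v$ is neither a source nor an out-neighbour of $\sigma_1$. So $x_v$ is sent to $1$, while $x_u$ is sent to an element $c$ with $c^2=1$, and the relator is sent to $c^\alpha=1$. Thus $G$ maps onto the large group $\Z_4*\Z_2$, a contradiction. The same argument applies to $\sigma_2$, so (i) holds and (b) applies.

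The last assertion of the theorem follows from (a)--(c) and Corollary~\ref{cor:W1}.\qed

\subsection{Proof of Theorem~\ref{thm:D}}

Here $R$ is arbitrary. A \emph{leaf} is a vertex incident with exactly one arc. In~\cite{CunoWilliams} leaves are pruned when $R$ is exceptional and $|\alpha|=1$ or $|\beta|=1$. The following lemma allows us to prune them for any word, provided that the group is finite.

\begin{lemma}\label{lem:leaf}
Let $\Gamma$ be a digraph such that $G_\Gamma(R)$ is finite. Let $w$ be a leaf of $\Gamma$ with neighbour $v$, and let $\Gamma'$ be obtained by deleting $w$ and its arc. Then the natural map $G_{\Gamma'}(R)\to G_\Gamma(R)$ is injective. If $\rank(G_\Gamma(R))\geq3$, then this map is an isomorphism and one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $|\beta|=1$ and $x_u\in\gp{x_v}$ for every out-neighbour $u$ of $v$;
\item[\textup{(b)}] $|\alpha|=1$ and $x_u\in\gp{x_v}$ for every in-neighbour $u$ of $v$.
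\end{itemize}
\end{lemma}

\begin{proof}
By reflection we may assume that the arc is $(v,w)$. Killing all generators other than $x_w$ maps $G_\Gamma(R)$ onto $\Z/\beta\Z$, so $\beta\neq0$. Let $m\geq0$ be such that $\gp{x_v}\cong\Z/m\Z$ in $G_{\Gamma'}(R)$, and put $L=\pres{a,b}{a^m,R(a,b)}$. The homomorphism $L\to\Q/m\Z$ given by $a\mapsto1$, $b\mapsto\alpha/\beta$ shows that $\gp{a}\cong\Z/m\Z$ in $L$. Hence
\[ G_\Gamma(R)=G_{\Gamma'}(R)*_{\gp{x_v}=\gp{a}}L \]
is an amalgamated free product, and both factors embed in it.

Since this product is finite, one factor coincides with the amalgamated subgroup. If the rank is at least~3, the product is not the two-generator group $L$. So $L=\gp{a}$ and the product is $G_{\Gamma'}(R)$. Killing $a$ in $L$ yields $\Z_{|\beta|}$, whence $|\beta|=1$. For every arc $(v,u)$ there is a homomorphism $L\to G_\Gamma(R)$ with $a\mapsto x_v$ and $b\mapsto x_u$, whence $x_u\in\gp{x_v}$.
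\end{proof}

Let $\Lambda$ be balanced with $G_\Lambda(R)$ finite, and suppose first that $\Lambda$ is weakly connected. Then $\Lambda$ has a unique cycle $C$, to which it is reduced by deleting leaves one at a time. By Lemma~\ref{lem:leaf}, $G_C(R)$ embeds in $G_\Lambda(R)$. Assume that $\rank(G_\Lambda(R))\geq3$. Then each deletion induces an isomorphism, so $G_\Lambda(R)\cong G_C(R)$. The cycle $C$ must have at least three vertices, and by Corollary~\ref{cor:B} it has at most three. So $C$ is a triangle and the rank is exactly~3. If $\Lambda\neq C$, apply Lemma~\ref{lem:leaf} to the last deletion, where $\Gamma'=C$. It gives $|\alpha|=1$ or $|\beta|=1$. If $C$ were a directed cycle, then $v$ would have both an in-neighbour and an out-neighbour in $C$, and one of the three generators of $G_C(R)$ would be redundant. So $C$ is not a directed cycle. This proves the theorem for weakly connected digraphs.

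In general, the group of each component of $\Lambda$ is finite, so each component has at least as many arcs as vertices. Since $\Lambda$ is balanced, so is each component. At most one of their groups is non-trivial, and hence $\rank(G_\Lambda(R))\leq3$.

It remains to show that $\Lambda$ is weakly connected if the rank is~3 and the girth is at least~3. If it is not, then one component has a group of rank~3 and another has the trivial group. Let $C$ and $C'$ be their respective cycles. By the above, $C$ is a triangle with $G_C(R)$ finite of rank~3, and $G_{C'}(R)$ is trivial. By Theorem~\ref{thm:CW}, $C'$ is a triangle as well. Up to sign, the determinant of the relation matrix of a triangle is $\alpha^3-\beta^3$ if the triangle is a directed cycle and $\alpha\beta(\alpha-\beta)$ if it is not. The latter number is even, so $C'$ is a directed cycle and $|\alpha^3-\beta^3|=1$, which forces $\alpha\beta=0$. Since $G_C(R)$ is non-trivial, $C$ is not a directed cycle. Its determinant is therefore zero and $G_C(R)$ is infinite, a contradiction.\qed

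\end{document}
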